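\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\w}{\omega}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Productively Lindel\"of spaces under PFA]{Productively Lindel\"of spaces under the Proper Forcing Axiom}
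\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, under the Proper Forcing Axiom, a regular space of arbitrary weight is productively Lindel\"of if and only if it is an Alster space. It follows that under this axiom every countable product of productively Lindel\"of spaces is Lindel\"of. Thus PFA answers in the affirmative the problem of Alster and the problem of Michael on countable powers. We also show in ZFC that the countable power of an uncountable regular Lindel\"of $P$-space is never productively Lindel\"of.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is \emph{productively Lindel\"of} if its product with each Lindel\"of space is Lindel\"of. The problem of describing these spaces internally is attributed to Tamano, see \cite{Prz84}. Aurichi and Zdomskyy \cite{AZ} found a description, valid in ZFC for regular spaces, in terms of Lindel\"of collections of open coverings. It does not tell how far a productively Lindel\"of space can be from being $\sigma$-compact.

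A candidate for a structural description is due to Alster \cite{Als88}. A family $\mG$ of $G_\delta$-subsets of $X$ is an \emph{Alster covering} if each compact subset of $X$ is contained in a member of $\mG$. The space $X$ is an \emph{Alster space} if each such family has a countable subfamily covering $X$. Alster proved that these spaces are productively Lindel\"of and have Lindel\"of countable powers. So a positive answer to the first of the following problems gives, for regular spaces, a positive answer to the second one. They are Problems 1.5 and 1.2 in the survey \cite{Tal11}.
\begin{itemize}
\item (Alster) Is every regular productively Lindel\"of space an Alster space?
\item (Michael) If $X$ is productively Lindel\"of, is $X^\w$ Lindel\"of?
\end{itemize}

The main positive results in the literature assume CH and restrict the space. Under CH, Alster \cite{Als88} answered both questions for spaces of weight at most $\aleph_1$. Again under CH, Michael's question has a positive answer if the Lindel\"of number of $X^\w$ is at most $\aleph_1$ (Burton and Tall \cite{BT}), and if $X$ has countable tightness (Medini and Zdomskyy \cite{MZ}). Theorem 3.3 of \cite{AZ} removes CH from Alster's argument, for Menger subspaces of $[0,1]^{\w_1}$ and for Alster coverings consisting of $\aleph_1$ many Lindel\"of $G_\delta$-subsets of the cube. In the other direction, Fernandes and Mezabarba \cite{FM} have recently built a model in which the irrationals are productively Lindel\"of. There the answer to Alster's question is negative.

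Our main result is that the Proper Forcing Axiom settles both problems in full.

\begin{theorem}\label{intro}
Assume PFA. A regular space is productively Lindel\"of if and only if it is an Alster space. The product of countably many productively Lindel\"of spaces, regular or not, is Lindel\"of.
\end{theorem}

In the second section we isolate a combinatorial object of size $\aleph_1$, called an obstruction, and show in ZFC that a space with an obstruction is not productively Lindel\"of. The Lindel\"of space witnessing this is a variant of the one constructed by Alster, in the form given to it in \cite[Section 3]{AZ}. That construction needs a list of $\aleph_1$ many $G_\delta$-sets which takes care of all compact subsets of the space. The definition of an obstruction does not quantify over compact subsets, and this is what allows a forcing axiom to produce one.

In the third section we show that if a regular Lindel\"of space is not Alster, and its metrizable images are $\sigma$-compact, then a proper forcing adds an obstruction for it. The forcing uses Todor\v cevi\'c's method of models as side conditions \cite{Tod84} and resembles the posets used for the $P$-ideal dichotomy \cite{Tod00}. Its properness rests on a topological fact, Lemma~\ref{avoid}. We then deduce the characterization (Theorem~\ref{main}), which also answers under PFA two questions from \cite{AZ} on weakly Alster spaces.

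The fourth section is about countable powers. It contains the second part of Theorem~\ref{intro} and a ZFC example obtained by the method of the second section.

\section{Spaces which are not productively Lindel\"of}

The first subsection gives a general way to build Lindel\"of spaces. It is applied to obstructions in the second subsection. The last subsection deals with metrizable spaces.

Regular spaces are assumed to be $T_1$, so regular Lindel\"of spaces are Tychonoff. We will often use the following remark: if $X'$ is a continuous image of $X$ and $X'\times Y$ is not Lindel\"of, then neither is $X\times Y$.

\subsection{Building a Lindel\"of space}

Let $(z_\gamma)_{\gamma<\w_1}$ be a sequence in a compact Hausdorff space $K$. For an uncountable $\Delta\subset\w_1$, let $\Acc(\Delta)$ be the set of all $z\in K$ such that every neighborhood of $z$ contains $z_\gamma$ for uncountably many $\gamma\in\Delta$. The elements of $\Acc(\w_1)$ are the \emph{complete accumulation points} of the sequence. The following facts are immediate from compactness.
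\begin{itemize}
\item[(A1)] $\Acc(\Delta)$ is a non-empty compact subset of the closure of $\{z_\gamma:\gamma\in\Delta\}$.
\item[(A2)] If $\Delta_0\supset\Delta_1\supset\cdots$ are uncountable, then the sets $\Acc(\Delta_m)$ decrease and have non-empty intersection.
\item[(A3)] A $G_\delta$-subset of $K$ containing $\Acc(\Delta)$ contains $z_\gamma$ for all but countably many $\gamma\in\Delta$.
\end{itemize}

In the next lemma we isolate some points of $X$, as Michael did in \cite{Mic63}.

\begin{lemma}\label{general}
Let $K$ be a compact Hausdorff space of weight $\leq\aleph_1$ and let $X\subset K$. Suppose that subsets $S_\alpha$ and $R_\alpha$ of $K$ are given for $\alpha<\w_1$ so that:
\begin{enumerate}
\item the sets $S_\alpha$ decrease, each of them meets $X$, and $X\cap\bigcap_{\alpha<\w_1}S_\alpha=\emptyset$;
\item $R_\alpha$ is a Lindel\"of subspace of $S_\alpha\setminus X$;
\item every sequence $(z_\gamma)_{\gamma<\w_1}$ with $z_\gamma\in S_\gamma$ has a complete accumulation point in $R=\bigcup_{\alpha<\w_1}R_\alpha$.
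\end{enumerate}
Then there is a regular Lindel\"of space $Y$ of weight $\leq\aleph_1$ such that $X\times Y$ is not Lindel\"of.
\end{lemma}

\begin{proof}
Pick $x_\alpha\in X\cap S_\alpha$ and let $D=\{x_\alpha:\alpha<\w_1\}$. By (1), $D$ is uncountable. Let $Y=R\cup D$, with the topology generated by the subspace topology together with the singletons of points of $D$. This is a regular space of weight $\leq\aleph_1$. Since $X\cap Y=D$, the diagonal of $K$ meets $X\times Y$ in the uncountable closed discrete set $\{(x,x):x\in D\}$. So $X\times Y$ is not Lindel\"of.

Suppose that $Y$ is not Lindel\"of. Then it has an open covering $\{W_\alpha:\alpha<\w_1\}$ without a countable subcovering. For each $\gamma<\w_1$ the subspace $Y_\gamma=\bigcup_{\alpha<\gamma}(R_\alpha\cup\{x_\alpha\})$ is Lindel\"of, so we can pick
$$z_\gamma\in Y\setminus\Big(Y_\gamma\cup\bigcup_{\alpha<\gamma}W_\alpha\Big).$$
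Then $z_\gamma\in S_\gamma$. Let $z\in R$ be given by (3), and let $z\in W_\alpha$. The set $W_\alpha$ contains the trace on $Y$ of a neighborhood of $z$ in $K$, but it contains no $z_\gamma$ with $\gamma>\alpha$. This is a contradiction.
\end{proof}

\subsection{Obstructions}

Let $I=[0,1]$ and let $\kappa$ be an uncountable cardinal. For $A\subset\kappa$, let $p_A:I^\kappa\to I^A$ be the projection. A set $T\subset I^\kappa$ \emph{depends on} $A$ if $T=p_A^{-1}[p_A[T]]$. If $T$ depends on a countable set, then $T$ is the product of a separable metrizable space and a compact one, and so it is Lindel\"of. If in addition $T$ is closed, then it is a $G_\delta$-set.

We write $\mB_A$ for the family of basic open subsets of $I^\kappa$ obtained by restricting finitely many coordinates from $A$ to relatively open intervals with rational end-points. If $T$ is closed and depends on $A$, then each point outside $T$ has a neighborhood in $\mB_A$ whose closure misses $T$.

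Recall that a space is \emph{projectively $\sigma$-compact} if all its separable metrizable continuous images are $\sigma$-compact. Whenever $X\subset I^\kappa$ is such a space, we fix for every $A\in[\kappa]^\w$ compact sets $F^A_0\subset F^A_1\subset\cdots$ which depend on $A$ and satisfy
$$\bigcup_{n\in\w}F^A_n=p_A^{-1}[p_A[X]].$$
No coherence between the choices made for different sets $A$ is assumed.

\begin{definition}
Let $X\subset I^\kappa$ be projectively $\sigma$-compact. An {\bf obstruction} for $X$ is a sequence $(A_\alpha,x_\alpha)_{\alpha<\w_1}$ of elements of $[\kappa]^\w\times X$ such that:
\begin{enumerate}
\item $A_\alpha\subset A_\beta$ for $\alpha<\beta$, and $A_\delta=\bigcup_{\alpha<\delta}A_\alpha$ for limit $\delta>0$;
\item the set $\{\alpha<\beta:x_\beta\in F^{A_\alpha}_n\}$ is finite for all $\beta<\w_1$ and $n\in\w$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{obstruction}
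Let $X\subset I^\kappa$ be a projectively $\sigma$-compact space which has an obstruction. Then there are a Tychonoff continuous image $X'$ of $X$ and a regular Lindel\"of space $Y$, both of weight $\leq\aleph_1$, such that $X'\times Y$ is not Lindel\"of.
\end{theorem}

\begin{proof}
Let $(A_\alpha,x_\alpha)_{\alpha<\w_1}$ be an obstruction. Put $A=\bigcup_{\alpha<\w_1}A_\alpha$, $K=I^A$, $X'=p_A[X]$, and $F^\alpha_n=p_A[F^{A_\alpha}_n]$. For the rest of the proof we work in $K$, and the families $\mB_{A_\alpha}$ are understood accordingly. For $\beta<\w_1$ define
\begin{align*}
S_\beta&=\{z\in K:\{\xi<\alpha:z\in F^\xi_n\}\text{ is finite for all }\alpha<\beta\text{ and }n\in\w\},\\
R_\beta&=S_\beta\setminus\bigcup_{n\in\w}F^\beta_n.
\end{align*}
We check the hypotheses of Lemma~\ref{general} for $X'$.

The sets $S_\beta$ decrease, and $p_A(x_\beta)\in S_\beta$. If $x\in X'$, then for some $n$ we have $x\in F^\xi_n$ for uncountably many $\xi$, so $x\notin S_\beta$ for all large $\beta$. This gives (1). The set $R_\beta$ misses $X'$ and depends on $A_\beta$, which gives (2).

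To prove (3), fix points $z_\gamma\in S_\gamma$ for $\gamma<\w_1$. Let $M$ be a countable elementary submodel of a large enough $H_\theta$ which contains the sequences $(A_\alpha)_\alpha$, $(F^\alpha_n)_{\alpha,n}$ and $(z_\gamma)_\gamma$. Let $\delta=M\cap\w_1$. Since $A_\delta=\bigcup_{\alpha<\delta}A_\alpha\subset M$, we have $\mB_{A_\delta}\subset M$. Let $\DD$ be the family of all uncountable subsets of $\w_1$ which belong to $M$, ordered by inclusion. We first note the following.
\begin{itemize}
\item[($*$)] If $\Delta\in\DD$, $\xi\leq\delta$ and $\Acc(\Delta)\not\subset F^\xi_n$, then there is $\Delta'\subset\Delta$ in $\DD$ such that $\Acc(\Delta')\cap F^\xi_n=\emptyset$.
\end{itemize}
Indeed, take $U\in\mB_{A_\xi}$ which meets $\Acc(\Delta)$ and whose closure misses $F^\xi_n$. As $U\in M$, the set $\Delta'=\{\gamma\in\Delta:z_\gamma\in U\}$ is as required.

\begin{claim}
For all $\alpha,\xi<\delta$ and $n\in\w$, each of the following properties holds for a dense set of $\Delta\in\DD$.
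\begin{enumerate}
\item[(a)] There is a finite $s$ such that $\{\eta<\alpha:z_\gamma\in F^\eta_n\}=s$ for all $\gamma\in\Delta$.
\item[(b)] Either $z_\gamma\in F^\xi_n$ for all $\gamma\in\Delta$, or $\Acc(\Delta)\cap F^\xi_n=\emptyset$.
\item[(c)] $\Acc(\Delta)\cap F^\delta_n=\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Delta\in\DD$. For $\gamma>\alpha$ the set in (a) is finite, because $z_\gamma\in S_\gamma$. There are countably many finite subsets of $\alpha$, and all of them lie in $M$. This proves density for (a).

For (b), by ($*$) we may assume that $\Acc(\Delta)\subset F^\xi_n$. Since $F^\xi_n$ is a $G_\delta$-set lying in $M$, (A3) shows that $\{\gamma\in\Delta:z_\gamma\in F^\xi_n\}\in\DD$.

For (c), by ($*$) it is enough to show that $\Acc(\Delta)\not\subset F^\delta_n$. Suppose otherwise. The set $E=\{\eta<\w_1:\Acc(\Delta)\subset F^\eta_n\}$ belongs to $M$ and contains $\delta$, so it is uncountable. Take $\beta<\w_1$ with $E\cap\beta$ infinite. By (A3) there is $\gamma>\beta$ with $z_\gamma\in\bigcap_{\eta\in E\cap\beta}F^\eta_n$. This contradicts $z_\gamma\in S_\gamma$.
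\end{proof}

Choose a decreasing sequence $(\Delta_m)_{m\in\w}$ in $\DD$ which meets all these countably many dense sets, and pick $z\in\bigcap_m\Acc(\Delta_m)$. Then $z$ is a complete accumulation point of $(z_\gamma)_\gamma$, and $z\notin\bigcup_nF^\delta_n$ by (c).

It remains to see that $z\in S_\delta$. Fix $\alpha<\delta$ and $n\in\w$, and let $s$ witness (a) for some $\Delta_m$. If $\xi\in\alpha\setminus s$, then no $\Delta_l$ satisfies the first alternative of (b) for $\xi$ and $n$, because $\Delta_l$ meets $\Delta_m$. So some $\Delta_l$ satisfies the second one, and $z\notin F^\xi_n$. Thus $\{\xi<\alpha:z\in F^\xi_n\}\subset s$. Hence $z\in R_\delta$.
\end{proof}

\subsection{Metrizable spaces}

We also need to know that productively Lindel\"of spaces are projectively $\sigma$-compact. Under CH this goes back to Michael \cite{Mic71}. In our setting it follows by the method which Alster \cite{Als90} and Moore \cite{Moo99} used for the irrationals. We claim no novelty here and include the proof for completeness.

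\begin{proposition}\label{metrizable}
Assume MA and $\mathfrak c=\aleph_2$. If $X\subset I^\w$ is not $\sigma$-compact, then there is a regular Lindel\"of space $Y$ of weight $\leq\aleph_2$ such that $X\times Y$ is not Lindel\"of.
\end{proposition}

\begin{proof}
First, if a compact metrizable space is covered by $\aleph_1$ closed sets, then countably many of them cover it. Indeed, remove all open sets which are covered by countably many of the given sets. The removed part is itself so covered. What is left is a compact metrizable space covered by $\aleph_1$ nowhere dense sets, and by MA it is empty.

Let $\mu\in\{\w_1,\w_2\}$ be the least size of a family of compact sets with union $X$, and let $\{C_\alpha:\alpha<\mu\}$ be such a family. If $\mu=\w_2$, we take the family of all compact subsets of $X$. For $\alpha\leq\mu$ put $Z_\alpha=\bigcup_{\beta<\alpha}C_\beta$. Then $Z_\alpha=X$ exactly when $\alpha=\mu$. Moreover, if $\delta\leq\mu$ has uncountable cofinality, then each compact subset of $Z_\delta$ lies in some $Z_\alpha$ with $\alpha<\delta$. For $\delta<\w_2$ this follows from the first paragraph, and for $\delta=\w_2$ from the choice of the family. Let
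$$Y=\{(\alpha,z)\in(\mu+1)\times I^\w:z\notin Z_\alpha\},$$
where $\mu+1$ has the order topology. The closed subspace $\{(x,(\alpha,z)):x=z\}$ of $X\times Y$ maps continuously onto $\mu$, so $X\times Y$ is not Lindel\"of.

We show by induction on $\delta\leq\mu$ that $Y_\delta=\{(\alpha,z)\in Y:\alpha\leq\delta\}$ is Lindel\"of. Unless $\delta$ has uncountable cofinality, $Y_\delta$ is a countable union of Lindel\"of subspaces. In the remaining case fix an open covering of $Y_\delta$. There are $\alpha_m<\delta$ and open $U_m\subset I^\w$, for $m\in\w$, such that the sets $U_m$ cover $I^\w\setminus Z_\delta$ and each $Y\cap((\alpha_m,\delta]\times U_m)$ lies in a member of the covering. Choose $\alpha<\delta$ above all $\alpha_m$ such that the compact set $I^\w\setminus\bigcup_mU_m$ lies in $Z_\alpha$. Then the sets $(\alpha_m,\delta]\times U_m$ cover $Y_\delta\setminus Y_\alpha$, and $Y_\alpha$ is Lindel\"of by the inductive hypothesis.
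\end{proof}

\section{From Alster coverings to obstructions}

The aim of this section is the following dichotomy, from which the characterization is derived in the last subsection.

\begin{theorem}\label{dichotomy}
Assume PFA. Let $X\subset I^\kappa$ be Lindel\"of and projectively $\sigma$-compact. Then either $X$ is an Alster space or there is an obstruction for $X$.
\end{theorem}

We refer to \cite[Chapters 8 and 31]{Jec03} for stationary subsets of $[\kappa]^\w$ and for proper forcing. The three lemmas below are proved in ZFC.

Until the end of the proof, $X\subset I^\kappa$ is a Lindel\"of projectively $\sigma$-compact space, and $\mG$ is an Alster covering of $X$ without a countable subcovering. Let $\mH$ be the family of all closed $H\subset I^\kappa$ such that $H$ depends on a countable set and $H\cap X$ lies in a member of $\mG$. No countable subfamily of $\mH$ covers $X$. We shall use two more facts.
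\begin{itemize}
\item[(H1)] Every compact $C\subset X$ is contained in a member of $\mH$.
\item[(H2)] If $\mA$ is cofinal in $[\kappa]^\w$ and $n\in\w$, then $\bigcap_{A\in\mA}F^A_n$ is a compact subset of $X$.
\end{itemize}
For (H1), take open sets $O_m\supset C$ of $I^\kappa$ with $X\cap\bigcap_mO_m\in\mG$. For each $m$ cover $C$ by finitely many basic open subsets of $O_m$. All these basic sets lie in $\mB_A$ for some countable $A$, and then $p_A^{-1}[p_A[C]]\in\mH$.

For (H2), let $z\notin X$. Countably many of the open sets $\{x:x(\xi)\neq z(\xi)\}$, $\xi<\kappa$, cover $X$. If $A\in\mA$ contains their indices, then $p_A(z)\notin p_A[X]$, and so $z\notin F^A_n$.

Fix a large enough regular cardinal $\theta$. Let $\mE$ be the set of all countable elementary submodels of $H_\theta$ which contain $\kappa$, $X$, $\mH$ and the map $(A,n)\mapsto F^A_n$. For each $N\in\mE$ fix a point
$$x_N\in X\setminus\bigcup(\mH\cap N),$$
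and write $F^N_n$ for $F^{N\cap\kappa}_n$. Note that for $N,N'\in\mE$, $N'\in N$ implies $N'\subset N$.

\subsection{Avoiding finitely many points}

For one point the next lemma follows quickly from (H1) and (H2). For several points it has to be proved directly, because the points need not belong to $N$ and so cannot be used to shrink $\mA$ inside $N$.

\begin{lemma}\label{avoid}
Let $N\in\mE$, let $\mA\in N$ be a stationary subset of $[\kappa]^\w$, and let $n\in\w$. If $y_1,\dots,y_k\in I^\kappa\setminus\bigcup(\mH\cap N)$, then there is $A\in\mA\cap N$ such that $y_i\notin F^A_n$ for all $i\leq k$.
\end{lemma}

\begin{proof}
Let $\pi_1,\dots,\pi_k:(I^\kappa)^k\to I^\kappa$ be the projections. By an \emph{$A$-box} we mean a product of $k$ members of $\mB_A$. Consider the compact set
$$T=\bigcap_{A\in\mA}\ \bigcup_{i=1}^k\pi_i^{-1}[F^A_n],$$
which belongs to $N$. Call a subset of $T$ \emph{small} if it is covered by countably many sets of the form $\pi_i^{-1}[H]$, where $i\leq k$ and $H\in\mH$.

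\begin{claim}
$T$ is small.
\end{claim}

\begin{proof}
Let $P$ be the set of all points of $T$ which have no small neighborhood in $T$. Every compact subset of $T\setminus P$ is small, and hence so is every $\sigma$-compact one. Thus it is enough to prove that $P=\emptyset$. Suppose not.

Given $A\in\mA$, take a minimal $J\subset\{1,\dots,k\}$ such that $P\subset\bigcup_{j\in J}\pi_j^{-1}[F^A_n]$, and pick $i_A\in J$. By minimality some point of $P$ lies outside $\pi_j^{-1}[F^A_n]$ for all $j\in J\setminus\{i_A\}$. Let $U_A$ be an $A$-box which contains this point and misses these sets. Then
$$\emptyset\neq P\cap U_A\subset\pi_{i_A}^{-1}[F^A_n].$$
The box $U_A$ is determined by finitely many elements of $A$ and finitely many rationals. By the pressing down lemma there are a stationary $\mA'\subset\mA$, a box $U$ and an index $i$ such that $U_A=U$ and $i_A=i$ for all $A\in\mA'$. By (H2) and (H1) there is $H\in\mH$ containing $\bigcap_{A\in\mA'}F^A_n$. Hence $P\cap U\subset\pi_i^{-1}[H]$.

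Let $W\subset U$ be a closed neighborhood of a point of $P\cap U$. Since $H$ is a $G_\delta$-set, $(T\cap W)\setminus\pi_i^{-1}[H]$ is $\sigma$-compact. It misses $P$, so it is small. Therefore $T\cap W$ is small, contrary to the definition of $P$.
\end{proof}

By elementarity there is a countable $\mH'\subset\mH$ in $N$ such that for each $t\in T$ some $\pi_i(t)$ lies in $\bigcup\mH'$. There is also a countable $B\subset\kappa$ in $N$ on which all members of $\mH'$ depend. Note that $\mH'\subset N$ and $B\subset N$.

No $y_i$ lies in $\bigcup\mH'$. Hence the projection of $y=(y_1,\dots,y_k)$ to $(I^B)^k$ is not in the projection of $T$, which is compact. So there is a $B$-box $O$ with $y\in O$ and $\overline O\cap T=\emptyset$. By the definition of $T$, the open sets $(I^\kappa\setminus F^A_n)^k$, for $A\in\mA$, cover the compact set $\overline O$. Since $O\in N$, finitely many of them with indices in $\mA\cap N$ cover it. One of these contains $y$.
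\end{proof}

\subsection{The forcing}

Let $\PP$ consist of all pairs $p=(\mN_p,n_p)$, where $\mN_p$ is a finite subset of $\mE$ linearly ordered by $\in$, and $n_p\in\w$. We put $q\leq p$ if $\mN_q\supset\mN_p$, $n_q\geq n_p$, and
$$x_N\notin F^{N'}_{n_p}\quad\text{whenever } N\in\mN_p,\ N'\in\mN_q\setminus\mN_p\text{ and }N'\in N.$$
This relation is transitive because the sets $F^A_n$ increase with $n$. Any condition can be extended by increasing its integer, and also by adding a model which has all its models as elements.

Fix a regular $\lambda$ much larger than $\theta$. Call $M$ \emph{suitable} if it is a countable elementary submodel of $H_\lambda$ containing $\PP$ and all the objects fixed above. In this case $M\cap H_\theta\in\mE$.

\begin{lemma}\label{proper}
If $M$ is suitable, $q\in\PP$ and $M\cap H_\theta\in\mN_q$, then $q$ is $(M,\PP)$-generic. In particular, $\PP$ is proper.
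\end{lemma}

\begin{proof}
Let $D\in M$ be a dense subset of $\PP$ and let $r\leq q$ be in $D$. We must find $s\in D\cap M$ compatible with $r$. Put $n=n_r$, $N_1=M\cap H_\theta$ and $\mN=\mN_r\cap N_1$. Then $\mN\in M$, and $\mN_r\setminus\mN$ can be listed as $N_1\in N_2\in\dots\in N_k$. Let $A_j=N_j\cap\kappa$.

Say that $s\in D$ is a \emph{copy with trace} $(B_1,\dots,B_k)$ if $n_s=n$ and $\mN_s=\mN\cup\{N'_1,\dots,N'_k\}$, where $\mN\subset N'_1\in\dots\in N'_k$ and $N'_j\cap\kappa=B_j$ for all $j$. Let $\mT_k$ be the set of traces of copies. For $j=k-1,\dots,0$, let $\mT_j$ be the set of all $(B_1,\dots,B_j)$ such that
$$\{B\in[\kappa]^\w:(B_1,\dots,B_j,B)\in\mT_{j+1}\}\text{ is stationary.}$$
Each $\mT_j$ is defined from parameters in $M$ and is a subset of $([\kappa]^\w)^j$. So it belongs to $M\cap H_\theta=N_1$, and hence to every $N_i$.

We check by downward induction that $(A_1,\dots,A_j)\in\mT_j$. For $j=k$ this is witnessed by $r$. If it holds for $j+1$, then the set $\{B:(A_1,\dots,A_j,B)\in\mT_{j+1}\}$ belongs to $N_{j+1}$ and contains $N_{j+1}\cap\kappa$. Such a set is stationary, since $N_{j+1}\cap\kappa$ lies in every club of $[\kappa]^\w$ which belongs to $N_{j+1}$. This completes the induction. In particular, the empty sequence is in $\mT_0$.

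Since $N_1\subset N_i$, none of the points $x_{N_1},\dots,x_{N_k}$ lies in $\bigcup(\mH\cap N_1)$. Applying Lemma~\ref{avoid} to $N_1$ and these points $k$ times, we choose $B_1,\dots,B_k\in N_1$ in turn so that $(B_1,\dots,B_j)\in\mT_j$ and
\begin{equation}\label{missed}
x_{N_i}\notin F^{B_j}_n\quad\text{for all }i,j\leq k.
\end{equation}
By elementarity there is a copy $s\in M$ with trace $(B_1,\dots,B_k)$. Its models belong to $M\cap H_\theta$, so
$$\mN\subset N'_1\in\dots\in N'_k\in N_1\in\dots\in N_k.$$
Thus $t=(\mN_s\cup\mN_r,n)$ is a condition. We have $t\leq s$, because no $N_i$ is an element of a model of $s$. We have $t\leq r$ by \eqref{missed}, because no $N'_j$ is an element of a model from $\mN$.

Finally, if $p\in\PP\cap M$, then $(\mN_p\cup\{M\cap H_\theta\},n_p)$ is an $(M,\PP)$-generic extension of $p$.
\end{proof}

Let $G$ be $\PP$-generic over $V$, and let $\mN_G=\bigcup_{p\in G}\mN_p$. In the extension, $H_\theta$ and $F^N_n$ keep denoting the sets from $V$. We have:
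\begin{itemize}
\item[(G1)] Every element of $H_\theta$ belongs to a member of $\mN_G$.
\item[(G2)] For all $N\in\mN_G$ and $n\in\w$, the set $\{N'\in\mN_G\cap N:x_N\in F^{N'}_n\}$ is finite.
\end{itemize}
The first statement holds by density. For the second one, take $p\in G$ with $N\in\mN_p$ and $n_p\geq n$. The set in question is then contained in $\mN_p$.

The chain $\mN_G$ need not be continuous, while continuity was essential in the proof of Theorem~\ref{obstruction}. We therefore shoot a club through it. In $V[G]$, let $\QQ$ consist of the empty sequence and of all $\in$-increasing sequences $(N_\alpha)_{\alpha\leq\beta}$ of members of $\mN_G$ such that $\beta<\w_1$ and $N_\delta=\bigcup_{\alpha<\delta}N_\alpha$ for each non-zero limit $\delta\leq\beta$. The order is end-extension. By (G1), for every $a\in H_\theta$ the set $D_a$ of conditions whose last model contains $a$ is dense in $\QQ$.

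\begin{lemma}\label{iteration}
$\PP*\dot\QQ$ is proper.
\end{lemma}

\begin{proof}
Let $M$ be suitable with $\dot\QQ\in M$, and let $(p,\dot q)\in M$ be a condition. Put $N=M\cap H_\theta$ and $p'=(\mN_p\cup\{N\},n_p)$. By Lemma~\ref{proper}, $p'$ is an $(M,\PP)$-generic extension of $p$. It is enough to show that, for every generic $G\ni p'$, the interpretation $q$ of $\dot q$ has an $(M[G],\QQ)$-generic extension.

Since $p'$ is generic, $M[G]\cap H_\theta=N$. Choose a decreasing sequence $(q_m)_{m\in\w}$ of elements of $\QQ\cap M[G]$ below $q$ which meets every dense subset of $\QQ$ lying in $M[G]$. Each $q_m$ is countable, so its models belong to $M[G]\cap H_\theta$. Hence they are elements, and also subsets, of $N$. The sequence meets $D_a$ for each $a\in N$. Therefore $\bigcup_mq_m$ has limit length, and the union of its models is exactly $N$. As $N\in\mN_G$, putting $N$ on top of $\bigcup_mq_m$ gives a condition below all $q_m$. This condition is $(M[G],\QQ)$-generic.
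\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
The forcing $\PP*\dot\QQ$ adds a continuous $\in$-increasing sequence of members of $\mN_G$ whose union is $H_\theta$. Since $\w_1$ is preserved, the length of this sequence is $\w_1$. Let $\dot N_\alpha$ be a name for its $\alpha$th term. Fix in $V$ an enumeration of each member of $\mE$ in type $\w$. By PFA there is a filter on $\PP*\dot\QQ$ which contains:
\begin{enumerate}
\item for each $\alpha<\w_1$, a condition forcing $\dot N_\alpha$ to be equal to some $N_\alpha\in\mE$;
\item for each non-zero limit $\delta<\w_1$ and each $m\in\w$, a condition deciding the least $\alpha<\delta$ such that the $m$th element of $\dot N_\delta$ is in $\dot N_\alpha$;
\item for each $\beta<\w_1$ and $n\in\w$, a condition deciding the set of all $\alpha<\beta$ with $x_{\dot N_\beta}\in F^{\dot N_\alpha}_n$, which is forced to be finite by (G2).
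\end{enumerate}
Any finitely many of these conditions have a common extension. It follows that $(N_\alpha)_{\alpha<\w_1}$ is increasing, that it is continuous by (2), and that all the sets $\{\alpha<\beta:x_{N_\beta}\in F^{N_\alpha}_n\}$ are finite by (3). Thus $(N_\alpha\cap\kappa,x_{N_\alpha})_{\alpha<\w_1}$ is an obstruction for $X$.
\end{proof}

\subsection{The characterization}

Following \cite{AZ}, a Tychonoff space $X$ is \emph{weakly Alster} if, whenever $\mG$ is a family of $G_\delta$-subsets of $\beta X$ whose traces form an Alster covering of $X$, some $\sigma$-compact $Z$ satisfies $X\subset Z\subset\bigcup\mG$. By \cite[Section 4]{AZ}, regular Alster spaces are weakly Alster, and weakly Alster spaces are productively Lindel\"of.

\begin{theorem}\label{main}
Assume PFA. For a regular Lindel\"of space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is an Alster space;
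\item $X$ is weakly Alster;
\item $X$ is productively Lindel\"of;
\item $X\times Y$ is Lindel\"of for every regular Lindel\"of $Y$ of weight $\leq\mathfrak c$;
\item every regular continuous image of $X$ of weight $\leq\aleph_1$ is productively Lindel\"of.
\end{enumerate}
\end{theorem}

\begin{proof}
We have just recalled that $(1)\Rightarrow(2)\Rightarrow(3)$, and (3) clearly implies (4) and (5).

Suppose that (1) fails. We find a regular continuous image $X'$ of $X$ of weight $\leq\aleph_1$ and a regular Lindel\"of $Y$ of weight $\leq\mathfrak c$ such that $X'\times Y$ is not Lindel\"of. This refutes both (4) and (5). Recall that PFA implies MA and, by a theorem of Todor\v cevi\'c and Veli\v ckovi\'c, $\mathfrak c=\aleph_2$; see \cite{Vel92}. If $X$ is not projectively $\sigma$-compact, apply Proposition~\ref{metrizable} to a separable metrizable image of $X$ which is not $\sigma$-compact. Otherwise embed $X$ in $I^\kappa$ for some uncountable $\kappa$, and apply Theorems~\ref{dichotomy} and~\ref{obstruction}.
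\end{proof}

Productively Lindel\"of spaces and Alster spaces are Lindel\"of, so this proves the first part of Theorem~\ref{intro}.

In \cite[Section 4]{AZ} it is asked whether productively Lindel\"of Tychonoff spaces are weakly Alster, and whether weakly Alster spaces of weight $\leq\mathfrak c$ are Alster. Under PFA both answers are positive. On the other hand, $\w^\w$ is not weakly Alster, since it is a $G_\delta$-subset of its \v Cech--Stone compactification and is not $\sigma$-compact. By \cite{FM} it is consistently productively Lindel\"of. So the first of these questions, like Alster's problem, is independent of ZFC if PFA is consistent.

\begin{corollary}
Assume PFA. There is one regular Lindel\"of space $Y_0$ such that a regular space $X$ is productively Lindel\"of if and only if $X\times Y_0$ is Lindel\"of.
\end{corollary}

\begin{proof}
Take the topological sum of all Lindel\"of subspaces of $I^{\mathfrak c}$, and add a point whose basic neighborhoods omit countably many summands. The resulting space $Y_0$ is regular and Lindel\"of, and it contains a closed copy of each $Y$ from Theorem~\ref{main}(4).
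\end{proof}

Regularity cannot be weakened to the Hausdorff property in the characterization.

\begin{example}
Let $X$ be $[0,1]$ with the topology generated by the usual open sets and the co-countable sets. Then $X$ is productively Lindel\"of and is not an Alster space.
\end{example}

\begin{proof}
Compact subsets of $X$ are finite, so the finite sets form an Alster covering without a countable subcovering. Let $Y$ be Lindel\"of, and cover $X\times Y$ by sets $(U\setminus C)\times W$, where $U$ is open in $[0,1]$, $C$ is countable and $W$ is open in $Y$. By the compactness of $[0,1]$, for each $y\in Y$ there are an open $W_y\ni y$ and a countable $C_y$ such that finitely many of these sets cover $(X\setminus C_y)\times W_y$. Countably many $W_y$ cover $Y$. Hence countably many of the given sets cover $(X\setminus C)\times Y$ for some countable $C$, and $C\times Y$ is Lindel\"of.
\end{proof}

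\section{Countable powers}

For Michael's problem no separation axiom is needed. The following corollary completes the proof of Theorem~\ref{intro}.

\begin{corollary}\label{powers}
Assume PFA. If $X_n$ is a productively Lindel\"of topological space for each $n\in\w$, then $\prod_{n\in\w}X_n$ is Lindel\"of.
\end{corollary}

\begin{proof}
The topological sum $X$ of the spaces $X_n$ is productively Lindel\"of, and $\prod_nX_n$ is closed in $X^\w$. Medini and Zdomskyy \cite{MZ} proved in ZFC that if some productively Lindel\"of space has a non-Lindel\"of countable power, then some regular one does. By Theorem~\ref{main} such a regular space would be an Alster space. But countable powers of regular Alster spaces are Lindel\"of \cite{Als88}.
\end{proof}

One cannot expect these products to be productively Lindel\"of. Under MA already $\w^\w$ is not \cite{Als90}, although this depends on set theory by \cite{FM}. The loss of productivity in countable powers is also known from Alster's counterexample \cite{Als83} to a related conjecture of Michael. Lemma~\ref{general} gives a short ZFC proof that the loss occurs for a very simple Alster space.

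Let $L$ be the subspace of $\w_1+1$ consisting of $\w_1$ and all countable successor ordinals. It is the one-point Lindel\"ofication of a discrete space of size $\aleph_1$.

\begin{theorem}\label{lindelofication}
$L^\w$ is not productively Lindel\"of.
\end{theorem}

\begin{proof}
Let $K=(\w_1+1)^\w$ and $S_\alpha=\{z\in K:L\cap\alpha\subset\ran(z)\}$. Put $R_\delta=\{z\in S_\delta:\delta\in\ran(z)\}$ if $\delta<\w_1$ is a non-zero limit ordinal, and $R_\delta=\emptyset$ otherwise. Condition (1) of Lemma~\ref{general} is clear for $X=L^\w$. The set $R_\delta$ misses $L^\w$. It is a full preimage under the continuous map $K\to(\delta+2)^\w$ which replaces each value $\xi$ by $\min\{\xi,\delta+1\}$. So it is a perfect preimage of a separable metrizable space, and (2) holds.

For (3) we use the following instance of the pigeonhole principle.
\begin{itemize}
\item[($**$)] If $v_\gamma\in S_\gamma$ for all $\gamma<\w_1$, $\Delta\subset\w_1$ is uncountable and $\xi\in L\cap\w_1$, then $\{\gamma\in\Delta:v_\gamma(n)=\xi\}$ is uncountable for some $n\in\w$.
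\end{itemize}
Let $z_\gamma\in S_\gamma$ for $\gamma<\w_1$, and let $C$ be the compact set of complete accumulation points of this sequence. Given $\alpha<\w_1$, apply ($**$) to the elements of $L\cap(\alpha+2)$ one after another, in at most $\w$ steps. By (A1) and (A2) we obtain a point $w_\alpha\in C\cap S_{\alpha+2}$. Since $\alpha+1\in\ran(w_\alpha)$, there are $k\in\w$ and an uncountable $B\subset\w_1$ such that $w_\alpha(k)=\alpha+1$ for all $\alpha\in B$.

Let $M$ be a countable elementary submodel containing $B$ and $(w_\alpha)_\alpha$. Let $\delta=M\cap\w_1$ and $L\cap\delta=\{\xi_m:m\in\w\}$. Applying ($**$) to $(w_\alpha)_\alpha$, we get uncountable sets $B\supset B_0\supset B_1\supset\cdots$, each of them in $M$, and integers $n_m$ such that $w_\alpha(n_m)=\xi_m$ for all $\alpha\in B_m$. Each $B_m\cap\delta$ is cofinal in $\delta$, so we can pick ordinals $\alpha_m\in B_m\cap\delta$ converging to $\delta$. Let $w$ be a cluster point of $(w_{\alpha_m})_{m\in\w}$. Then $w\in C$, $w(k)=\delta$, and $w(n_m)=\xi_m$ for all $m$. Thus $w\in C\cap R_\delta$.
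\end{proof}

Recall that a \emph{$P$-space} is a space in which all $G_\delta$-sets are open.

\begin{corollary}
If $X$ is an uncountable regular Lindel\"of $P$-space, then $X^\w$ is not productively Lindel\"of.
\end{corollary}

\begin{proof}
Choose distinct points $d_\alpha\in X$, $\alpha<\w_1$, with a complete accumulation point $x$ different from all of them. Regular $P$-spaces are zero-dimensional, so there are clopen sets $U_\alpha\ni x$ with $d_\alpha\notin U_\alpha$. Let $f(y)=\alpha+1$ for the least $\alpha$ with $y\notin U_\alpha$, and let $f(y)=\w_1$ if there is no such $\alpha$. Each set $\bigcap_{\beta<\alpha}U_\beta$ is a clopen neighborhood of $x$, and so it contains some $d_\gamma$. Hence $f:X\to L$ is continuous, and its range is uncountable and contains $\w_1$. This range is homeomorphic to $L$, so Theorem~\ref{lindelofication} applies.
\end{proof}

We finish with two questions. The first one is suggested by the form of the forcing $\PP$. The second one arises because our proof of Corollary~\ref{powers} passes through the $\sigma$-compactness of metrizable images.

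\begin{question}
Does the conclusion of Theorem~\ref{dichotomy} follow from the $P$-ideal dichotomy?
\end{question}

\begin{question}
Is it consistent that the irrationals are productively Lindel\"of and, at the same time, every productively Lindel\"of space has a Lindel\"of countable power?
\end{question}

\end{document}
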